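\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bS}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sp}{\mathcal Sp}
\newcommand{\tE}{\tilde E}
\newcommand{\Ninfty}{N_\infty}
\newcommand{\Ex}{\mathrm{Ex}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
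\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{The classification of equivariant stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the equivariant stable categories for a finite group $G$. By this we mean the stabilizations of $G$-spaces that are obtained by imposing a property, have compact sphere objects, and have ordinary spectra as geometric fixed points. They correspond to compatible systems of smashing localizations of the sphere, one for each inclusion of subgroups. Those of finite type correspond to partial orders on the subgroups of $G$ satisfying one explicit closure condition. The categories that Blumberg and Hill attach to $\Ninfty$ operads exhaust the finite type examples if and only if $G$ is nilpotent. The new examples include one with a tom Dieck splitting that does not come from transfers.
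\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$ there is more than one way to stabilize the homotopy theory of $G$-spaces. Inverting the circle gives naive $G$-spectra, inverting all representation spheres gives genuine $G$-spectra, and the incomplete universes of~\cite{LMS} give categories in between. Blumberg and Hill~\cite{BH} found that this list is too short. They attached a stable category $\Sp^G_\cO$ to each $\Ninfty$ operad $\cO$, and some of these operads come from no universe.

These categories have since been described in several ways. Work of A.~Smith~\cite{Smith} and Marc~\cite{Marc} identifies $\cO$-spectra with incomplete spectral Mackey functors, and Smith constructed their smash product and geometric fixed points. Nardin~\cite{Nardin} characterized genuine spectra by a universal property, and Cnossen, Lenz and Linskens~\cite{CLL} gave such a characterization for every system of transfers; see also~\cite{Cnossen,HJS}. All of these results begin with a prescribed collection of spheres or transfers. They do not say which equivariant stable categories exist, or whether $\Ninfty$ operads account for all of them.

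Our goal is to answer both questions. For this we need a definition that mentions neither representations nor transfers. A \emph{$G$-theory} $\cC$ consists of a presentably symmetric monoidal stable $\infty$-category $\cC_H$ for each subgroup $H\le G$, with coherent restriction, conjugation and induction functors satisfying the double coset and projection formulas (Definition~\ref{def:theory}). Write $\Phi^H\cC$ for the quotient of $\cC_H$ by the localizing subcategory generated by the objects induced from proper subgroups.

\begin{definition}\label{def:main}
A $G$-theory $\cC$ is an \emph{equivariant stable category} if
\begin{enumerate}
\item the unit functor $\Sp\to\Phi^H\cC$ is an equivalence for each $H$,
\item the unit object of each $\cC_H$ is compact, and
\item for every $G$-theory $\cE$, the space of morphisms $\cC\to\cE$ is empty or contractible.
\end{enumerate}
\end{definition}

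The first condition provides geometric fixed point functors $\Phi^H$ with values in spectra. The third says that $\cC$ is the universal theory with some \emph{property}, as opposed to some additional structure. It is the equivariant form of the notion of a mode~\cite[\S4.8.2]{HA},~\cite{CSY}. It holds for any theory obtained by universally inverting $G$-spaces, making them dualizable, or forcing maps to be equivalences. The categories $\Sp^G_\cO$ satisfy all three conditions, as does the result of inverting any collection of linear or nonlinear spheres (Section~\ref{sec:comparisons}).

The invariant that classifies these theories is simple to describe. For $K\le H$, a $G$-space comes with an inclusion $X^H\subset X^K$. This map is natural for stable maps in the naive theory, but not in the genuine one. In general there is a universal commutative ring spectrum $R(K,H)$ over which it extends to a monoidal transformation $\Phi^H\to\Phi^K$ on $\cC_H$. We show that this ring is idempotent, that is, a smashing localization of the sphere $\bS$. For idempotent rings we write $R\le R'$ if there is a ring map $R\to R'$.

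\begin{theorem}\label{thm:main}
The $\infty$-category of equivariant stable categories for $G$ is equivalent to the poset of systems $\{R(K,H)\}_{K\le H\le G}$ of idempotent ring spectra, ordered termwise, such that:
\begin{enumerate}
\item[(a)] $R(H,H)=\bS$, and the system is invariant under conjugation.
\item[(b)] $R(K,M)\le R(K,H)\otimes R(H,M)$ whenever $K\le H\le M$.
\item[(c)] For each $K\le H$, with $N=N_G(K)\cap N_G(H)$, there is an idempotent algebra $A(K,H)$ in genuine $N/K$-spectra such that
\[
\Phi^{J/K}A(K,H)\simeq R(J,JH)\qquad\text{for all }K\le J\le N.
\]
\end{enumerate}
\end{theorem}

The smashing localizations in (c) cannot be avoided (Example~\ref{ex:chromatic}). However, the answer becomes finite group theory once we ask for Serre finiteness. Say that $\cC$ is of \emph{finite type} if, for each $H$ and each finite based $H$-complex $X$, the groups $\pi_n^H(\Sigma^\infty X)$ formed in $\cC_H$ are finitely generated and vanish for $n\ll0$.

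\begin{definition}
A \emph{Smith order} is a conjugation invariant partial order $\preceq$ on the subgroups of $G$ such that $K\preceq H$ implies $K\le H$ and
\[
K\langle g\rangle\preceq H\langle g\rangle\qquad\text{for all }g\in N_G(K)\cap N_G(H).
\]
\end{definition}

The name refers to the fixed point theory of P.~A.~Smith, from which the condition arises.

\begin{theorem}\label{thm:finite}
An equivariant stable category is of finite type if and only if each $R(K,H)$ is $\bS$ or $0$. Setting $K\preceq H$ when $R(K,H)=\bS$ gives an order-reversing bijection between equivariant stable categories of finite type and Smith orders.
\end{theorem}

We can now say exactly how much of the picture is operadic.

\begin{theorem}\label{thm:operadic}
The theories $\Sp_\cO$ are equivariant stable categories of finite type. They correspond to the Smith orders for which $K\preceq H$ and $K\le J$ imply $J\preceq\langle J,H\rangle$. Every equivariant stable category of finite type comes from an $\Ninfty$ operad if and only if $G$ is nilpotent.
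\end{theorem}

For nilpotent groups, then, the $\Ninfty$ operads are recovered from axioms in which transfers do not appear. For every other group there are new theories. Their fixed points can still be computed. Let $Q(K,H)$ be the set $\{M\le H\mid K\prec M\}$, ordered by $\preceq$.

\begin{theorem}\label{thm:tomdieck}
Let $\cC$ be an equivariant stable category of finite type. The fixed points $X^H$ of $X\in\cC_H$ have a natural finite filtration with one quotient
\[
\big(\fib(\bS\to\bS^{|Q(K,H)|})\otimes\Phi^KX\big)_{hW_HK}
\]
for each conjugacy class of subgroups $K\le H$. Moreover, the following are equivalent:
\begin{enumerate}
\item $(\Sigma^\infty X)^H$ is connective for all $H$ and all based $H$-spaces $X$.
\item If $K\preceq M$ and $K\preceq M'$, then $M\preceq\langle M,M'\rangle$.
\item For every $H$ there is a natural tom Dieck splitting
\[
(\Sigma^\infty X)^H\simeq\bigoplus_{(K),\ Q(K,H)=\emptyset}(\Sigma^\infty X^K)_{hW_HK}.
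\]
\end{enumerate}
\end{theorem}

Blumberg and Hill treat transfers, Wirthm\"uller isomorphisms and the tom Dieck splitting as three expressions of the same structure. We show that the first two are equivalent in every equivariant stable category (Proposition~\ref{prop:transfers}), whereas the third is strictly weaker (Example~\ref{ex:dihedral}).

The smallest group with new examples is $\Sigma_3$, which has nine transfer systems and eleven Smith orders. In the two additional orders the strict relations are $e\prec C_2$, for the three subgroups of order two, with or without $C_3\prec\Sigma_3$. One of these begins a family of theories for the groups $GL_n(\mathbb F_p)$ in which $\pi^G_{1-n}(\Sigma^\infty G_+)$ is the dual of the Steinberg representation (Example~\ref{ex:steinberg}).

Our proofs proceed by isotropy separation, following~\cite{GM,AMR}; for $\cO$-spectra this technique was developed in~\cite{Smith}. A theory is glued from its restrictions to proper subgroups along an analogue of the Tate construction, and we show that condition (3) makes this functor idempotent for Day convolution. The model for this step is the uniqueness of the multiplication on the Tate construction proved by Nikolaus and Scholze~\cite[\S I.3]{NS}. The main work is to construct such idempotents with prescribed values, which we do in Section~\ref{sec:existence}. The order attached to an $\Ninfty$ operad has appeared before, as the left class of a weak factorization system~\cite{FOOQW}, and it is closely related to the inseparability relation of Barnes, Hill and K\k{e}dziorek~\cite{BHK}. We do not consider compact Lie groups or multiplicative norms.

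\section{$G$-theories and geometric fixed points}

In this section, we set up the language of $G$-theories and define the rings $R(K,H)$.

\begin{notation}
We work with $\infty$-categories throughout, and \emph{monoidal} means symmetric monoidal. We write $\otimes$ for smash products, $\one$ for units, $\hom$ for mapping spectra, and $\Sp^\Lambda$ for genuine $\Lambda$-spectra. We put $W_HK=N_H(K)/K$ and $WK=W_GK$. The family of proper subgroups of $H$ is $\cP_H$, and $\cP=\cP_G$.
\end{notation}

We use the following facts from~\cite[\S4.8.2]{HA}. A map $\one\to R$ with fiber $I$ is \emph{idempotent} if $I\otimes R=0$. It is then the unit of a unique commutative algebra structure, and $Y$ is an $R$-module if and only if $I\otimes Y=0$. A commutative algebra is idempotent exactly when all spaces of algebra maps out of it are empty or contractible. In particular, any action on it by algebra maps is trivial.

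\subsection{$G$-theories}

\begin{definition}\label{def:theory}
A \emph{$G$-theory} is a contravariant functor $\cC$ from $G$-spaces to presentably monoidal stable categories and monoidal left adjoints. It is required to take colimits to limits, and each $f^*$ is required to have a left adjoint $f_!$ satisfying base change and the projection formula. A morphism is a natural transformation that commutes with the functors $f_!$. We write $\cC_H=\cC(G/H)$, and $X^H=\hom(\one,X)$ for $X\in\cC_H$.
\end{definition}

These are the levelwise stable commutative algebras in presentable $G$-categories \cite{MW,Cnossen}. Such a functor is determined by its restriction to orbits, and the conditions on objects and morphisms need only be checked on finite $G$-sets. The right adjoints $f_*$ also satisfy base change. The \emph{naive theory} $\cN$, in which $\cN_H$ consists of presheaves of spectra on the orbit category of $H$, is the initial $G$-theory. This defines suspension spectra in every theory, and we usually omit $\Sigma^\infty$.

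A $G$-theory restricts to an $H$-theory $\cC|_H=\cC(G\times_H-)$. Restriction has a right adjoint, given by precomposition with the forgetful functor from $G$-spaces to $H$-spaces. Indeed, the unit and counit for induction of spaces have cartesian naturality squares, so by base change they induce morphisms of theories.

A \emph{$\cP$-theory} is defined in the same way, using only $G$-spaces without fixed points. Since every category is the colimit of its slices, the category of $\cP$-theories is the limit of the categories of $H$-theories over the orbits $G/H$ with $H\in\cP$. We put $\cC_\cP=\cC(E\cP)$. For $j\colon E\cP\to *$, base change shows that $j_!$ and $j_*$ are fully faithful. Thus $\cC_G$ is a monoidal recollement of $\cC_\cP$ and the category of $\tE\cP$-modules, which is $\Phi^G\cC$.

\subsection{Isotropy separation}

Call a theory \emph{standard} if it satisfies (1) and (2) of Definition~\ref{def:main}. Let $\cC$ be standard. We obtain monoidal left adjoints $\Phi^K\colon\cC_G\to\Sp$, which lift to $\Fun(BWK,\Sp)$, send a based $G$-space to its $K$-fixed set, and commute with morphisms of standard theories. Put
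\[
\Delta_K=G_+\wedge_K\tE\cP_K.
\]
The group $WK$ acts on $\Delta_K$. We have $\Phi^K\Delta_K=WK_+$, and $\Phi^M\Delta_K=0$ unless $M$ is conjugate to $K$.

\begin{lemma}\label{lem:filtration}
Every $X\in\cC_G$ has a natural finite filtration with one quotient $(\Delta_K\otimes\Phi^KX)_{hWK}$ for each conjugacy class of subgroups. In particular, the $\Phi^K$ are jointly conservative, the $\Delta_K$ generate, and the orbits $G/H_+$ are compact generators.
\end{lemma}

\begin{proof}
Filter $X$ by the objects $E\cF_+\otimes X$ along a maximal chain of families. If $\cF$ is obtained from $\cF'$ by adding the conjugates of $K$, then $E\cF_+/E\cF'_+\simeq(\Delta_K)_{hWK}$. The projection formula and condition (1) give $\Delta_K\otimes X\simeq\Delta_K\otimes\Phi^KX$, naturally in automorphisms of $G/K$. The orbits are compact by condition (2).
\end{proof}

Since $\Phi^K$ preserves compact objects, its right adjoint preserves colimits. It therefore has the form $Y\mapsto\nabla_K\otimes Y$, where the commutative algebra $\nabla_K$ is coinduced from $\tE\cP_K\in\cC_K$. We write $\Delta_K^H$ and $\nabla_K^H$ for the corresponding objects of $\cC_H$. By adjunction, $(\nabla^H_K\otimes Y)^H=Y$.

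\begin{definition}
For $K\le H$, let $R(K,H)=\Phi^H\nabla_K^H$, and let $I(K,H)$ be the fiber of its unit map.
\end{definition}

Condition (a) of Theorem~\ref{thm:main} is immediate. In the naive theory $\Phi^HX=X^H$, so all of these rings are $\bS$. In the genuine theory coinduced objects are induced, so $R(K,H)=0$ for $K\ne H$.

\begin{lemma}\label{lem:nabla}
There is an equivalence of rings
\[
\Phi^M\nabla_K\simeq\prod_{a\colon G/K\to G/M}R(K,M_a),
\]
where $M_a$ is the stabilizer of $a(eK)$. The object $\nabla_K$ has a finite $WK$-equivariant filtration with associated graded
\[
\bigoplus_{M\ge K}\Delta_M\otimes R(K,M).
\]
Here $WK$ permutes the summands by conjugating $M$, and the stabilizer of $M$ acts diagonally, through $WM$ on $\Delta_M$ and by ring maps on $R(K,M)$. The $\nabla_K$ generate $\cC_G$ as a localizing subcategory.
\end{lemma}

\begin{proof}
By base change, the restriction of $\nabla_K$ to $M$ is a product over the orbits in $G/K\times G/M$. Since $\tE\cP_K$ restricts to zero on proper subgroups of $K$, only the graphs of maps $a$ contribute. This gives the first formula, naturally in automorphisms of both orbits. The group $WM$ acts freely on the set of maps $a$, and the quotient is the set of conjugates of $M$ containing $K$. Hence Lemma~\ref{lem:filtration} gives the filtration. Its term for $M=K$ is $\Delta_K$, so the last statement follows by downward induction on $K$.
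\end{proof}

Both lemmas hold, with the same proofs, for the category $\cC_\cP$ of a standard $\cP$-theory, provided that all subgroups are taken to be proper. The next lemma justifies the description of $R(K,H)$ in the introduction.

\begin{lemma}\label{lem:meaning}
For a commutative ring spectrum $E$, ring maps $R(K,H)\to E$ are equivalent to monoidal transformations $E\otimes\Phi^H\to E\otimes\Phi^K$ of functors from $\cC_H$ to $E$-modules. Every such transformation is given on $H$-spaces by the inclusion of fixed sets.
\end{lemma}

\begin{proof}
By adjunction, these transformations correspond to maps $\Phi^H(\nabla_K^H\otimes-)\to E\otimes-$ of colimit-preserving lax monoidal endofunctors of $\Sp$. Evaluation at $\bS$ identifies such functors with commutative ring spectra. For the naive theory the space in question is contractible, which gives the second claim.
\end{proof}

\section{Gluing functors and uniqueness}

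We show next that an equivariant stable category is determined by its rings, and that these satisfy the conditions of Theorem~\ref{thm:main}.

\subsection{Gluing functors}

Fix a standard $\cP$-theory $\cC$. Let $\Ex$ be the category of accessible exact functors $\cC_\cP\to\Sp$. This is the ind-completion of $\cC_\cP^{\mathrm{op}}$, with $X$ corresponding to $h^X=\hom(X,-)$. Day convolution gives it a monoidal structure with $h^X\otimes h^Y=h^{X\otimes Y}$ and unit
\[
\Gamma=\hom(\one,-).
\]
Its commutative algebras are the lax monoidal functors in $\Ex$~\cite{Glasman,Nikolaus}. There is no difficulty with size: any set of such functors is Kan extended from the $\kappa$-compact objects, for a large $\kappa$.

For a $G$-theory $\cE$, the \emph{gluing functor} $T_\cE\colon\cE_\cP\to\Phi^G\cE$ is the composite of $j_*$ with the quotient functor. It is accessible, exact and lax monoidal. By~\cite[\S2]{Shah}, $\cE_G$ is monoidally equivalent to the category of triples $(X,Z,Z\to T_\cE X)$ with $X\in\cE_\cP$ and $Z\in\Phi^G\cE$.

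\begin{proposition}\label{prop:gluing}
Every commutative algebra $T$ in $\Ex$ is the gluing functor of an extension of $\cC$ to a $G$-theory with $\Phi^G\cC=\Sp$. For any such extension:
\begin{enumerate}
\item The fiber of $\Map(\cC,\cE)\to\Map(\cC|_\cP,\cE|_\cP)$ over $f$ is the space of algebra maps $T\to\hom(\one,T_\cE f(-))$.
\item The extension is standard if and only if $F=\fib(\Gamma\to T)$ preserves colimits. In that case $R(K,G)=T(\nabla_K)$ for all $K\in\cP$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $T$, let $\cC_G$ be the category of triples. It is presentably monoidal and stable. Its projection to $\cC_\cP$ has the fully faithful left adjoint $X\mapsto(X,0,0\to TX)$, which satisfies the projection formula. Composing with the induction functors into $\cC_\cP$ gives the required left adjoints, and base change is inherited from the $\cP$-theory.

For (1), an extension of $f$ to a monoidal left adjoint $\cC_G\to\cE_G$ consists of a monoidal left adjoint $z\colon\cC_G\to\Phi^G\cE$ and a monoidal transformation $z\to T_\cE fj^*$. It commutes with induction if and only if $z$ kills the objects induced from proper subgroups. Such a $z$ is uniquely of the form $u\Phi^G$, where $u\colon\Sp\to\Phi^G\cE$ is the unit functor. Now use the adjunctions $j^*\dashv j_*$ and $u\dashv\hom(\one,-)$.

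For (2), the cofiber sequence $j_!X\to j_*X\to\tE\cP\otimes j_*X$ shows that $F(X)=(j_!X)^G$. Hence there is a cofiber sequence $Fj^*\to(-)^G\to\Phi^G$, and $(-)^G$ preserves colimits if and only if $F$ does. Finally, $j_*\nabla_K=\nabla_K^G$ by composition of right adjoints.
\end{proof}

Let $\Ex^c\subset\Ex$ consist of the colimit-preserving functors. These are the filtered colimits of functors $h^Z$ with $Z$ compact, so $\Ex^c$ is closed under $\otimes$.

\begin{lemma}\label{lem:detect}
Let $F,F'\in\Ex^c$, and let $T$ be the cofiber of a map $F\to\Gamma$. Then $F'\otimes T=0$ if and only if $F'(\nabla_K)\otimes T(\nabla_K)=0$ for all $K\in\cP$.
\end{lemma}

\begin{proof}
The spectrum $h^Z(\nabla_K)$ is the dual of $\Phi^KZ$, which is finite if $Z$ is compact or $Z=\one$. Passing to colimits gives
\[
(F'\otimes T)(\nabla_K)\simeq F'(\nabla_K)\otimes T(\nabla_K).
\]
The functor $F'\otimes T$ is the cofiber of $F'\otimes F\to F'$, so it preserves colimits. By Lemma~\ref{lem:nabla}, it is zero if it vanishes on the $\nabla_K$.
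\end{proof}

\begin{theorem}\label{thm:unique}
A standard $G$-theory is an equivariant stable category if and only if all of its rings $R(K,H)$ are idempotent. There is a morphism $\cC\to\cE$ of equivariant stable categories if and only if $R_\cC(K,H)\le R_\cE(K,H)$ for all $K\le H$.
\end{theorem}

\begin{proof}
We induct on $|G|$. Since restriction has a right adjoint, it preserves condition (3) of Definition~\ref{def:main}. For the first claim we may therefore assume that $\cC|_H$ is an equivariant stable category for each proper $H$. Then each $\Map(\cC|_\cP,\cE|_\cP)$ is a limit of empty or contractible spaces, and so is empty or contractible. By Proposition~\ref{prop:gluing}, condition (3) holds for $\cC$ if and only if every space of algebra maps out of $T_\cC$ is empty or contractible. This means that $F_\cC\otimes T_\cC=0$. By Lemma~\ref{lem:detect}, it is equivalent to the vanishing of every $I(K,G)\otimes R(K,G)$.

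For the second claim, by induction we may assume that there is a morphism $f\colon\cC|_\cP\to\cE|_\cP$. Precomposition with $f$ has a monoidal left adjoint $f_\sharp$, with $f_\sharp h^X=h^{fX}$. It preserves $\Ex^c$. Since $f$ commutes with $\Phi^K$, we have $(f_\sharp F_\cC)(\nabla_K)=I_\cC(K,G)$. Now $f$ extends if and only if there is an algebra map $f_\sharp T_\cC\to T_\cE$, that is, if and only if $f_\sharp F_\cC\otimes T_\cE=0$. By Lemma~\ref{lem:detect}, this says that $I_\cC(K,G)\otimes R_\cE(K,G)=0$ for all $K$.
\end{proof}

In particular, the genuine theory is the terminal equivariant stable category.

\subsection{Relations among the rings}

The construction of $A(K,H)$ below is the usual Tannakian construction of the algebra representing transformations between two fiber functors.

\begin{proposition}\label{prop:necessary}
The rings of an equivariant stable category satisfy \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:main}.
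\end{proposition}

\begin{proof}
Coinducing the localization map $\nabla_K^H\to\tE\cP_H\otimes R(K,H)$ to $M$ gives an algebra map $\nabla_K^M\to\nabla_H^M\otimes R(K,H)$. Applying $\Phi^M$ proves (b).

For (c), let $\Lambda=N/K$. Define monoidal left adjoints $\varphi,\psi\colon\cC_G\to\Sp^\Lambda$ as follows. Map to $\Sp^G$, take geometric fixed points with values in $\Sp^{WK}$ and $\Sp^{WH}$ respectively, and pull back along $\Lambda\to WK$ and $\Lambda\to WH$. Extend both functors linearly to $\cC_G\otimes\Sp^\Lambda$.

Since $\varphi$ preserves compact objects, its right adjoint $r$ preserves colimits. Since $\Sp^\Lambda$ is generated by dualizable objects, $r$ is $\Sp^\Lambda$-linear. The adjunction therefore commutes with base change along $\Phi^{J/K}\colon\Sp^\Lambda\to\Sp$, which turns $\varphi$ and $\psi$ into $\Phi^J$ and $\Phi^{JH}$. Thus the commutative algebra $B_\cC=\psi r(\one)$ satisfies
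\[
\Phi^{J/K}B_\cC\simeq\Phi^{JH}\nabla_J\simeq\prod_{a\colon G/J\to G/JH}R(J,(JH)_a).
\]
The morphism $\cN\to\cC$ induces an algebra map $B_\cN\to B_\cC$, which on geometric fixed points is the product of the unit maps.

For the naive theory, the inclusion of fixed sets gives a monoidal transformation $\psi\to\varphi$, and so an algebra map $B_\cN\to\varphi r(\one)\to\one$. On geometric fixed points this projects onto the factor indexed by the quotient map $G/J\to G/JH$. Hence
\[
A(K,H)=B_\cC\otimes_{B_\cN}\one
\]
has the required geometric fixed points. It is idempotent because they are.
\end{proof}

\section{The construction of equivariant stable categories}\label{sec:existence}

In this section, we realize a given system $R$ satisfying (a), (b) and (c). Together with Theorem~\ref{thm:unique} and Proposition~\ref{prop:necessary}, this proves Theorem~\ref{thm:main}.

\subsection{Reduction to the construction of a functor}

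The restriction of $R$ to a proper subgroup $H$ again satisfies the three conditions. By induction on $|G|$, it is realized by a unique equivariant stable category for $H$. By uniqueness and conjugation invariance, these assemble into a standard $\cP$-theory $\cC$, with a morphism to the genuine $\cP$-theory. It remains to prove the following.

\begin{theorem}\label{thm:functor}
There is a colimit-preserving functor $F\colon\cC_\cP\to\Sp$ with a map $F\to\Gamma$ whose value on $\nabla_K$ is $I(K,G)\to\bS$ for every $K\in\cP$.
\end{theorem}

Indeed, let $T$ be the cofiber of $F\to\Gamma$. Lemma~\ref{lem:detect} gives $F\otimes T=0$, so $T$ is an idempotent algebra. Proposition~\ref{prop:gluing} produces a standard $G$-theory with rings $R$, and Theorem~\ref{thm:unique} shows that it is an equivariant stable category.

The proof of Theorem~\ref{thm:functor} uses an action of genuine spectra on functors. Let $\Lambda$ be a finite group and let $P\colon\Fun(B\Lambda,\Sp)\to\Sp$ be exact. For a compact $B\in\Sp^\Lambda$, put
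\[
(B\star P)(Y)=P(B\otimes Y),
\]
using the underlying spectrum with action of $B$. Extend to all $B\in\Sp^\Lambda$ by filtered colimits. This operation preserves colimits in each variable, and $(B\otimes B')\star P\simeq B\star(B'\star P)$. Untwisting the action on $B\otimes\Lambda_+$ gives a natural equivalence
\begin{equation}\label{eq:untwist}
(B\star P)(\Lambda_+)\simeq\Phi^eB\otimes P(\Lambda_+).
\end{equation}
For fixed $P$, the $B$ such that $B\star P$ preserves colimits form a localizing subcategory.

\subsection{Proof of Theorem~\ref{thm:functor}}

For a family $\cF\subset\cP$, let $\cA\subset\cC_\cP$ consist of the objects with $\Phi^KX=0$ for all $K\in\cF$. These are the $\tE\cF$-modules, and they include $\Delta_K$ and $\nabla_K$ for $K\notin\cF$. We construct $F\to\Gamma$ on $\cA$, with the required values on these $\nabla_K$, by downward induction on $\cF$. For $\cF=\cP$ there is nothing to do.

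Suppose that $F\to\Gamma$ is given on $\cA$. Let $L$ be maximal in $\cF$, and let $\cB\supset\cA$ correspond to the family obtained by removing the conjugates of $L$. Put $W=WL$ and $\cU=\Fun(BW,\Sp)$. On $\cB$ we have $\Phi^L=\hom(\Delta_L,-)$. Hence $\Phi^L\colon\cB\to\cU$ has the fully faithful left adjoint $p_!Y=(\Delta_L\otimes Y)_{hW}$, and also a fully faithful right adjoint $p_*$. We have $p_*(W_+)\simeq\nabla_L$. Let $q=\tE\cF\otimes-$ and $t=qp_*$. The resulting recollement gives a cofiber sequence $p_!\to p_*\to t$ and a natural decomposition
\begin{equation}\label{eq:fracture}
X\simeq qX\times_{t\Phi^LX}p_*\Phi^LX\qquad(X\in\cB).
\end{equation}
Let $A=A(L,G)\in\Sp^W$ be the algebra provided by (c), and let $\varepsilon=\fib(\one\to A)$. We need three lemmas.

\begin{lemma}\label{lem:one}
The functor $A\star Ft$ preserves colimits.
\end{lemma}

\begin{proof}
The functor $Fq\colon\cC_\cP\to\Sp$ preserves colimits, so it is a filtered colimit of functors $h^{Z_i}$ with $Z_i$ compact. Define $\varphi\colon\cC_\cP\to\Sp^W$ by mapping to the genuine $\cP$-theory, applying $j_!$, and taking geometric $L$-fixed points. This functor preserves compact objects and lifts $\Phi^L\colon\cC_\cP\to\cU$. Let $B$ be the colimit of the duals of the $\varphi Z_i$. Then
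\[
Ft(Y)\simeq\colim_i\hom_\cU(\Phi^LZ_i,Y)\simeq\big(B\star(-)^{hW}\big)(Y).
\]
For $L<J\le N_G(L)$ with $J$ proper, we have $\Phi^{J/L}B=Fq(\nabla_J)=I(J,G)$. For $J=G$ we get zero. So $A\otimes B$ has vanishing geometric fixed points at every nontrivial subgroup of $W$, and lies in the localizing subcategory generated by $W_+$. Finally, $W_+\star(-)^{hW}$ is the forgetful functor, which preserves colimits.
\end{proof}

\begin{lemma}\label{lem:two}
The functor $\varepsilon\star\Gamma p_!$ preserves colimits.
\end{lemma}

\begin{proof}
Let $M\ge L$ be proper and let $L\le N\le N_G(L)\cap N_G(M)$. The group $N/L$ acts on $\Delta_M$ and $\nabla_M$ through $WM$. For $Z$ equal to either of these objects, define a functor on $\Fun(B(N/L),\Sp)$ by
\[
P_{Z,N}(Y)=\Gamma\big((Z\otimes R(L,M)\otimes Y)_{hN/L}\big).
\]
Call an exact functor $P$ on this category \emph{good} if $\varepsilon\star P$ preserves colimits, where $\varepsilon$ is restricted to $N/L$. Good functors are closed under fibers and extensions. They are also closed under precomposition with restriction to a subgroup, and with tensoring by a spectrum. We show that every $P_{Z,N}$ is good. The lemma is the case $Z=\Delta_L$, $N=N_G(L)$.

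First consider $P=P_{\nabla_M,N}$. Let $\cH$ be the family of subgroups $J/L\le N/L$ with $JM\ne G$. We treat $E\cH_+\otimes\varepsilon$ and $\tE\cH\otimes\varepsilon$ separately.

Let $J/L\in\cH$. The functor $(N/J)_+\star P$ is restriction followed by $P_{\nabla_M,J}$. The object $\nabla_M$, with its action of $J/L$, is coinduced from the proper subgroup $JM$. Coinduction $\cC_{JM}\to\cC_\cP$ preserves colimits, because restriction preserves compact objects. Its composite with $\Gamma$ is $(-)^{JM}$, which also preserves colimits. Therefore $(N/J)_+\star P$ preserves colimits, and so does $(E\cH_+\otimes\varepsilon)\star P$.

Next let $A'$ be the restriction of $A(L,M)$ to $N/L$, and let $\varepsilon'=\fib(\one\to A')$. For $J/L\notin\cH$ we have
\[
\Phi^{J/L}(\varepsilon\otimes A')=I(J,G)\otimes R(J,JM)=I(J,G)\otimes R(J,G)=0.
\]
Hence $\tE\cH\otimes\varepsilon\simeq\tE\cH\otimes\varepsilon\otimes\varepsilon'$, and it suffices to show that $\varepsilon'\star P=0$. Write $\varepsilon'$ as a filtered colimit of compact objects $B_i$. Since $\varepsilon'\otimes A'=0$, for each $i$ there is a transition map $B_i\to B_k$ whose composite to $B_k\otimes A'$ is null. Then $B_i\otimes A'\to B_k\otimes A'$ is null. The underlying spectrum with action of $A'$ is $R(L,M)$ with the trivial action, and $P$ factors through $R(L,M)\otimes-$. So $P(B_i\otimes Y)\to P(B_k\otimes Y)$ is null, and $\varepsilon'\star P=0$. This proves that $P_{\nabla_M,N}$ is good.

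We now treat $P_{\Delta_M,N}$ by downward induction on $M$. Lemma~\ref{lem:nabla} filters $P_{\nabla_M,N}$. The first term is $P_{\Delta_M,N}$. The remaining quotients are finite sums, over $N$-conjugacy classes of proper subgroups $M'>M$, of the functors
\[
Y\longmapsto\Gamma\big((\Delta_{M'}\otimes E\otimes Y)_{hN'/L}\big),
\]
where $E=R(L,M)\otimes R(M,M')$ and $N'=N\cap N_G(M')$. By (b), $E\simeq R(L,M')\otimes E$. So this functor is $P_{\Delta_{M'},N'}(E\otimes Y)$, which is good by induction. Hence $P_{\Delta_M,N}$ is good.
\end{proof}

\begin{lemma}\label{lem:three}
The cofiber of $Ft(W_+)\to\Gamma t(W_+)$ is an $R(L,G)$-module.
\end{lemma}

\begin{proof}
Let $T$ be the cofiber of $F\to\Gamma$ on $\cA$. Let $M>L$ be proper and let $Y$ be an $R(L,M)$-module. We claim that $T(\Delta_M\otimes Y)$ is an $R(L,G)$-module.

By (b), this is true of $T(\nabla_M\otimes Y)=R(M,G)\otimes Y$. Apart from $\Delta_M\otimes Y$, the terms in the filtration of $\nabla_M\otimes Y$ are $\Delta_{M'}\otimes R(M,M')\otimes Y$ with $M'>M$. By (b) again, $R(M,M')\otimes Y$ is an $R(L,M')$-module. The claim follows by downward induction on $M$. The lemma follows because $t(W_+)=q\nabla_L$ is filtered by the objects $\Delta_M\otimes R(L,M)$ with $M>L$.
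\end{proof}

We can now complete the inductive step. Define functors on $\cU$ by
\[
U_0=Ft\times_{\Gamma t}\Gamma p_*\qquad\text{and}\qquad U=\varepsilon\star U_0.
\]
The map $\varepsilon\to\one$ gives $U\to U_0$. For $X\in\cB$, put
\[
F'(X)=F(qX)\times_{Ft(\Phi^LX)}U(\Phi^LX).
\]
By \eqref{eq:fracture} there is a map $F'\to\Gamma$, and it restricts to $F\to\Gamma$ on $\cA$.

The fiber of $F'\to Fq$ is $\fib(U\to Ft)\circ\Phi^L$. The map $U\to Ft$ factors as
\[
\varepsilon\star U_0\longrightarrow\varepsilon\star Ft\longrightarrow Ft,
\]
and these two maps have fibers $\varepsilon\star\Gamma p_!$ and $\Sigma^{-1}A\star Ft$. By Lemmas~\ref{lem:one} and~\ref{lem:two}, $F'$ preserves colimits.

Finally, \eqref{eq:untwist} gives $F'(\nabla_L)=U(W_+)=I(L,G)\otimes U_0(W_+)$. By Lemma~\ref{lem:three}, the map $U_0(W_+)\to\Gamma(\nabla_L)=\bS$ becomes an equivalence after tensoring with $I(L,G)$. So the value of $F'\to\Gamma$ on $\nabla_L$ is $I(L,G)\to\bS$. This proves Theorem~\ref{thm:functor}, and with it Theorem~\ref{thm:main}.\qed

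\section{Finite type and the tom Dieck splitting}

We turn to Theorems~\ref{thm:finite} and~\ref{thm:tomdieck}. Let $\cC$ be an equivariant stable category and put $D(K,H)=(\Delta_K^H)^H$. Since fixed points preserve colimits, Lemma~\ref{lem:filtration} filters $X^H$ with quotients
\begin{equation}\label{eq:layers}
(D(K,H)\otimes\Phi^KX)_{hW_HK}.
\end{equation}

\subsection{Smith orders}

A spectrum is of \emph{finite type} if it is bounded below and has finitely generated homotopy groups.

\begin{lemma}\label{lem:finitetype}
The theory $\cC$ is of finite type if and only if each $R(K,H)$ is $\bS$ or $0$.
\end{lemma}

\begin{proof}
The $H$-space $\Delta_K^H$ has a model with finitely many cells in each dimension. Together with \eqref{eq:layers}, this shows that $\cC$ is of finite type if and only if all $D(K,H)$ are. By Lemma~\ref{lem:nabla}, $\bS=(\nabla_K^H)^H$ has a finite filtration with associated graded
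\[
\bigoplus_{K\le M\le H}D(M,H)\otimes R(K,M).
\]
For $K<H$ the extreme terms are $D(K,H)$ and $R(K,H)$, and the others involve pairs of smaller index. By induction on the index, all $D(K,H)$ are of finite type if and only if all $R(K,H)$ are.

Suppose that $R$ is an idempotent ring of finite type, with fiber $I$. Since $I\otimes R=0$, at each prime $p$ one of the two has vanishing mod $p$ homology. Being of finite type, that one vanishes $p$-locally. They cannot both vanish rationally, so it is the same one for every $p$. Hence $I=0$ or $R=0$.
\end{proof}

The next lemma can also be deduced from the work of Balmer and Sanders~\cite{BS}.

\begin{lemma}\label{lem:smith}
Let $\cS$ be a conjugation invariant set of subgroups of a finite group $\Lambda$. The following are equivalent:
\begin{enumerate}
\item There is an idempotent algebra $A\in\Sp^\Lambda$ with $\Phi^JA=\bS$ for $J\in\cS$ and $\Phi^JA=0$ otherwise.
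\item If $J\in\cS$ is normal of prime index in $J'$, then $J'\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $J\in\cS$ be normal of prime index $p$ in $J'$. The Tate square~\cite{GM} gives a ring map $\Phi^{J'}A\to(\Phi^JA)^{tC_p}=\bS^{tC_p}$. The target is nonzero, so $J'\in\cS$.

Assume (2) and fix a prime $p$. Let $O^p(J)$ be the smallest normal subgroup of $p$-power index in $J$. By Dress~\cite{Dress}, the $p$-local Burnside ring has orthogonal idempotents $e_V$ with sum $1$, indexed by the conjugacy classes of subgroups with $V=O^p(V)$. The mark of $e_V$ at $J$ is $1$ if $O^p(J)$ is conjugate to $V$, and is $0$ otherwise.

Let $\cF_V$ be the family generated by those $J\notin\cS$ at which $e_V$ has mark $1$. If $e_V$ has mark $1$ at both $J\le J'$, then $O^p(J)=O^p(J')$, so $J$ and $J'$ are joined by a chain of normal inclusions of index $p$. By (2), a subgroup with mark $1$ therefore lies in $\cF_V$ exactly when it is not in $\cS$. Thus the idempotent algebra
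\[
A_p=\prod_Ve_V(\tE\cF_V)_{(p)}
\]
has geometric fixed points $\bS_{(p)}$ on $\cS$ and $0$ elsewhere.

With $|\Lambda|$ inverted, the characteristic function of $\cS$ is an idempotent of the Burnside ring, and it defines a factor $A_0$ of $\one[1/|\Lambda|]$. The algebras $A_0$ and $A_p$, for $p$ dividing $|\Lambda|$, have the same rationalization. Their fiber product over it has the geometric fixed points required in (1), and is therefore idempotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:finitetype}, we must interpret (a), (b) and (c) for systems with values $\bS$ and $0$. The first two say that $\preceq$ is a conjugation invariant partial order. By Lemma~\ref{lem:smith}, (c) says that $J\preceq JH$ implies $J'\preceq J'H$ whenever $K\le J\le J'\le N$ and $J$ is normal of prime index in $J'$. Applying this along a chain from $K$ to $K\langle g\rangle$ gives the condition defining a Smith order. Conversely, $J'=J\langle g\rangle$ for an element $g$ normalizing both $J$ and $JH$, so that condition implies (c).
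\end{proof}

\subsection{Proof of Theorem~\ref{thm:tomdieck}}

We work in $\cC_H$. By adjunction and Lemma~\ref{lem:nabla}, the space of algebra maps $\nabla_K\to\nabla_M$ is the discrete set of maps $a\colon H/K\to H/M$ with $K\preceq M_a$. Comparison with the naive theory shows that this identification respects composition. So the $\nabla_M$ form a diagram on the poset of subgroups under $\preceq$, compatibly with conjugation. We obtain a $W_HK$-equivariant map
\[
\nabla_K\longrightarrow\lim_{M\in Q(K,H)}\nabla_M.
\]
The limit is finite, and so commutes with each $\Phi^J$. After applying $\Phi^J$, the map splits as a product over the points of $H/J$. Consider a point with stabilizer $J'$. Its factor in the source is $\bS$ if $K\preceq J'$, and is $0$ otherwise. Its factor in the target is the limit of the constant diagram $\bS$ on $\{M\mid K\prec M\preceq J'\}$. This is $\bS$ if $K\prec J'$, and is $0$ otherwise.

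Thus $\Phi^K$ kills the target, and $\Phi^J$ takes the map to an equivalence for $J$ not conjugate to $K$. The fiber is therefore $\Delta_K$. Taking fixed points gives an equivariant equivalence
\[
D(K,H)\simeq\fib(\bS\to\bS^{|Q(K,H)|}),
\]
and \eqref{eq:layers} is the required filtration.

Clearly (3) implies (1). Assume (1). Then each nonempty $Q(K,H)$ is connected, since otherwise $D(K,H)$ would have homology in degree $-1$. We claim that each $K\le H$ lies below a unique subgroup that is $\preceq$-maximal among the subgroups of $H$. By downward induction this holds for each $M\in Q(K,H)$. The maximal subgroup above $M$ is constant on components of $Q(K,H)$, which proves the claim. In the situation of (2), take $H=\langle M,M'\rangle$. The maximal subgroup above $K$ lies above both $M$ and $M'$, so it is $H$. This proves (2).

Assume (2). Then each nonempty $Q(K,H)$ has a largest element, and $D(K,H)=0$ for such $K$. Map $(\Sigma^\infty X)^H$ to the genuine fixed points of $\Sigma^\infty X$, and project onto the summands of the classical tom Dieck splitting~\cite[V.11]{LMS} that are listed in (3). This is a transformation of colimit-preserving functors, so it suffices to check that it is an equivalence for $X=\Delta_K$. If $Q(K,H)\ne\emptyset$, both sides vanish. Otherwise $\Delta_K\simeq\nabla_K$, both in $\cC$ and in the genuine theory. In both theories, therefore, the composite
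\[
(\Delta_K)^H\longrightarrow\Phi^K\Delta_K=(W_HK)_+\longrightarrow\bS
\]
with the collapse onto the identity element is an equivalence. Hence the map to the genuine fixed points is an equivalence. The projection is also an equivalence, since only the summand indexed by $K$ is nonzero. This proves (3).\qed

\section{Comparisons}\label{sec:comparisons}

In this final section, we locate the known equivariant stable categories in the classification and describe some of the new ones.

\subsection{$\Ninfty$ operads and transfers}

A \emph{transfer system} is a conjugation invariant partial order $\to$ on subgroups such that $L\to H$ implies $L\le H$ and $L\cap M\to M$ for all $M\le H$. The $\Ninfty$ operads are classified by transfer systems, where $L\to H$ means that $H/L$ is admissible~\cite{BH15,Rubin,RubinSteiner}.

By~\cite{Smith} (see also~\cite{Marc}), $\Sp^H_\cO$ is the category of spectral Mackey functors on the spans of finite $H$-sets with admissible backward leg. The product of $H$-sets induces its smash product. Induction and restriction of finite sets preserve pullbacks and admissible maps, and their unit and counit have cartesian naturality squares. So they remain adjoint on spans, and the double coset and projection formulas persist. We obtain a $G$-theory $\Sp_\cO$, compactly generated by orbits. The tom Dieck splitting of~\cite{BH} states that for a based $H$-space $X$,
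\begin{equation}\label{eq:BH}
(\Sigma^\infty X)^H\simeq\bigoplus_{(L),\ L\to H}(\Sigma^\infty X^L)_{hW_HL}.
\end{equation}
In particular, $\Phi^H\Sp_\cO$ is generated by its compact unit, whose endomorphism ring is $(\tE\cP_H)^H=\bS$. Thus $\Sp_\cO$ is standard.

In any theory, a \emph{transfer} for $L\le H$ is a map $\one\to H/L_+$ in $\cC_H$ whose restriction to $L$ has the identity as its component at $eL$. In $\Sp_\cO$, the span $*\leftarrow H/L\xrightarrow{=}H/L$ is a transfer whenever $L\to H$.

\begin{lemma}\label{lem:transfer}
If a standard theory has a transfer for $L\le H$, then $R(K,M)=0$ whenever $K\le M\le H$, $K\le L$ and $M\not\le L$.
\end{lemma}

\begin{proof}
Restrict the transfer to $M$ and project to the orbit of $eL$. We get a map $\one\to M/(M\cap L)_+$ which $\Phi^K$ takes to a split monomorphism. By adjunction, the unit $\one\to\nabla_K^M$ factors through it. Applying $\Phi^M$ shows that the unit of $R(K,M)$ is null.
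\end{proof}

Write $K\preceq_\cO H$ if $K\le H$ and there is no $L\ne H$ with $K\le L\to H$.

\begin{proposition}\label{prop:BH}
The theory $\Sp_\cO$ is the equivariant stable category of finite type with Smith order $\preceq_\cO$.
\end{proposition}

\begin{proof}
Let $K\le H$. If $K\not\preceq_\cO H$, then $R(K,H)=0$ by Lemma~\ref{lem:transfer}. Otherwise $K$ is not in the family $\cF$ of subgroups of $H$ generated by the proper subgroups $L\to H$. By \eqref{eq:BH}, the map
\[
(E\cF_+\otimes X)^H\longrightarrow((E\cP_H)_+\otimes X)^H
\]
is an equivalence for suspension spectra, and hence for all $X$. For $X=\nabla_K^H$ the source vanishes. So $R(K,H)=(\nabla_K^H)^H=\bS$. Now apply Theorems~\ref{thm:unique} and~\ref{thm:finite}.
\end{proof}

The \emph{Wirthm\"uller map} from induction to coinduction is the adjoint of the projection onto the identity double coset.

\begin{proposition}\label{prop:transfers}
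For an equivariant stable category $\cC$ and $L\le H$, the following are equivalent:
\begin{enumerate}
\item There is a transfer for $L\le H$.
\item The Wirthm\"uller map for $L\le H$ is an equivalence.
\item The object $H/L_+$ is dualizable in $\cC_H$.
\item $R(K,M)=0$ whenever $K\le M\le H$, $K\le L$ and $M\not\le L$.
\end{enumerate}
These pairs form a transfer system $\cO(\cC)$, and there is a morphism $\Sp_{\cO(\cC)}\to\cC$.
\end{proposition}

\begin{proof}
Condition (4) says that for $K\le M\le H$ with $R(K,M)\ne0$, the inclusion $K\le L$ implies $M\le L$. In this form it is visibly closed under conjugation, composition and restriction. It therefore defines a transfer system $\cO(\cC)$, and the morphism exists by Proposition~\ref{prop:BH} and Theorem~\ref{thm:unique}.

Assume (4). The span $H/L\times H/L\leftarrow H/L\to *$ is a duality pairing in $\Sp_{\cO(\cC)}$, and hence in $\cC$. This gives (3). It also shows that the Wirthm\"uller map is an equivalence on objects restricted from $H$. Every object of $\cC_L$ is a retract of the restriction of its induction, so (2) holds. Given (2), the unit of the coinduction adjunction yields a transfer. Lemma~\ref{lem:transfer} shows that (1) implies (4).

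Finally, assume (3), and let $E=R(K,M)$ with $K$ and $M$ as in (4). Monoidal transformations are invertible on dualizable objects. By Lemma~\ref{lem:meaning}, the inclusion $(H/L)^M\subset(H/L)^K$ is then an $E$-equivalence. It misses $eL$, so $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operadic}]
Say that an order is \emph{closed under pushouts} if $K\preceq H$ and $K\le J$ imply $J\preceq\langle J,H\rangle$. The order $\preceq_\cO$ has this property. Indeed, if $J\le L\to\langle J,H\rangle$, then $K\le L\cap H\to H$, so $H\le L$ and $L=\langle J,H\rangle$.

Conversely, suppose that the Smith order of $\cC$ is closed under pushouts, and put $\cO=\cO(\cC)$. By Proposition~\ref{prop:transfers}, $K\preceq H$ implies $K\preceq_\cO H$. Suppose that $K\le H$ and $K\not\preceq H$. Choose $L\succeq K$ that is $\preceq$-maximal among the subgroups of $H$, so $L\ne H$. If $K'\preceq M\le H$ and $K'\le L$, then $L\preceq\langle L,M\rangle$, and so $M\le L$. Thus $L\to H$ and $K\not\preceq_\cO H$. Hence $\cC\simeq\Sp_\cO$.

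Now let $G$ be nilpotent. We show by induction on $|G|$ that every Smith order is closed under pushouts. Let $K\preceq H$ and $K\le J$. Since $K$ is joined to $J$ by a chain of normal inclusions with cyclic quotients, we may assume that $J=K\langle g\rangle$ with $g$ normalizing $K$. If $H=G$, the claim is the defining condition of a Smith order. Otherwise $H$ lies in a maximal subgroup $G'$, which is normal. The conjugates $g^iHg^{-i}$ lie in $G'$, and $K\preceq g^iHg^{-i}$ for all $i$. Let $H'$ be the subgroup they generate. The inductive hypothesis for $G'$ and transitivity give $K\preceq H'$. Since $g$ normalizes $H'$, we conclude that $J\preceq H'\langle g\rangle=\langle J,H\rangle$.

For an arbitrary $G$ and a prime $p$, let $O_p(H)$ be the largest normal $p$-subgroup of $H$, and define
\begin{equation}\label{eq:porder}
K\preceq H\iff K\le H\text{ and }H=K\cdot O_p(H).
\end{equation}
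If $H\preceq M$, then $O_p(H)O_p(M)$ is a normal $p$-subgroup of $M$. So $O_p(H)\le O_p(M)$, which gives transitivity. If $g$ normalizes $H$, then $O_p(H)\le O_p(H\langle g\rangle)$. Hence \eqref{eq:porder} is a Smith order. If $G$ is not nilpotent, choose $p$ so that $G$ has distinct Sylow $p$-subgroups $P$ and $P'$. Then $e\preceq P$, but $P'\not\preceq\langle P,P'\rangle$ because the latter is not a $p$-group. So this order is not closed under pushouts.
\end{proof}

\subsection{Further examples}

\begin{example}\label{ex:steinberg}
For the order \eqref{eq:porder}, $Q(e,G)$ is the poset of nontrivial $p$-subgroups of $G$. For $G=GL_n(\mathbb F_p)$ with $n\ge2$, this poset is equivalent to the Tits building~\cite{Quillen}, a wedge of spheres of dimension $n-2$. By Theorem~\ref{thm:tomdieck}, $(\Sigma^\infty G_+)^G$ is a wedge of spheres of dimension $1-n$, and its bottom homotopy group is the dual of the Steinberg representation.
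\end{example}

\begin{example}\label{ex:dihedral}
Let $G$ be dihedral of order $18$. Its subgroups of order two are self-normalizing, so there is a Smith order whose only strict relations are $C_2\prec G$. It satisfies condition (2) of Theorem~\ref{thm:tomdieck}. The resulting theory has a tom Dieck splitting of $(\Sigma^\infty X)^G$ with a summand for every conjugacy class except $C_2$. In particular there is a summand for $\Sigma_3$. However, Proposition~\ref{prop:transfers} shows that there is neither a transfer nor a Wirthm\"uller isomorphism for $\Sigma_3\le G$.
\end{example}

\begin{example}\label{ex:spheres}
Let $\cX$ be a set of finite based $G$-complexes whose fixed sets are all homotopy equivalent to spheres. Base change along the formal inversion $\cN_G\to\cN_G[\cX^{-1}]$ of~\cite{Robalo} gives a $G$-theory, because the adjunctions $f_!\dashv f^*$ are $\cN_G$-linear. Its geometric quotients are obtained from $\Sp$ by inverting spheres, and inverting compact objects keeps the unit compact. By the universal property of inversion, it is an equivariant stable category.

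An invertible object in a category of arrows is an equivalence between invertible objects. So by Lemma~\ref{lem:meaning}, $R(K,H)$ is the universal ring over which the inclusion $X^H\subset X^K$ is an equivalence for all $X\in\cX$. For the representation spheres in a universe $U$, we get the Smith order in which $K\preceq H$ means that $K\le H$ and $U^K=U^H$. For a single nonlinear sphere whose two fixed sets are spheres of the same dimension, we get $\bS[1/d]$, where $d$ is the degree of the inclusion.
\end{example}

\begin{example}\label{ex:chromatic}
The equivariant stable categories that are genuine on every proper subgroup correspond bijectively to the idempotent algebras $A\in\Sp^G$ with $\Phi^GA=\bS$, by the rule $R(K,G)=\Phi^KA$.

To see that every such $A$ occurs, note that (a) and (b) are automatic, as is (c) when $H=G$. For $H\ne G$, let $A_1$ and $A_2$ be the algebras $\tE\cF$ in $\Sp^{N/K}$ for the families $\{J/K\mid H\not\le J\}$ and $\{J/K\mid JH\ne G\}$. Let $A_3$ be the tensor product of $A_2$ with the restriction of $A(K,G)$. Then $A_1\times_{A_1\otimes A_3}A_3$ has the geometric fixed points required in (c).

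In particular, finite localization attaches a distinct equivariant stable category to each thick tensor ideal of finite $G$-spectra on which $\Phi^G$ vanishes. The poset of Theorem~\ref{thm:main} thus contains both the lattice of transfer systems and this part of the lattice of ideals studied in~\cite{BS}.
\end{example}

\end{document}
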